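\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}

\title[Exact exponents for polymer adsorption onto a rod]
{Exact exponents for the adsorption of a self-avoiding polymer chain onto a rigid rod near four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the crossover exponent $\Phi$ for the adsorption of a self-avoiding polymer chain onto a rigid rod in $D=4-\varepsilon$ dimensions. Self-avoidance on the rod is relevant even in $D=4$, so the Gaussian value $\Phi=1/2$ does not apply. In $D=4$ the contacts form a self-avoiding L\'evy flight with inverse-square step weights, whose partition function is a correlation function of two-dimensional stress tensors. Assuming a conformally invariant scaling limit, we solve this critical point and obtain $\Phi=1/3$. Perturbation theory around the solution gives $\Phi=1/3-0.1605\,\varepsilon+\Or(\varepsilon^2)$, with the coefficient in closed form. Extrapolation to $D=3$ yields $\Phi\simeq0.15$. The solution accounts for published simulations of self-avoiding and loop-erased L\'evy flights without adjustable parameters.
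\end{abstract}

\maketitle

\section{Introduction}

A long polymer chain binds to an extended attractive object once the adsorption energy exceeds a threshold. At the threshold, the number of adsorbed monomers grows with the chain length $N$ as $N^{\Phi}$. For a flat wall the crossover exponent $\Phi$ has a systematic expansion in $\varepsilon=4-D$ \cite{EKB,Diehl}. It is known exactly in $D=2$ \cite{BY} and accurately from simulations in $D=3$ \cite{BOP}.

Much less is known for a thin rigid rod. The ideal chain was solved in \cite{EHD}. For the self-avoiding chain, Hanke \cite{Hanke} derived scaling forms and estimated $\Phi\simeq1/6$ in $D=3$. He interpolated linearly between a marginal case with $\Phi=0$ and the Gaussian value $\Phi=1/2$ for a rod in $D=4$, and asked for a method of calculating the exponent. An $\varepsilon$-expansion is now available for defects whose dimension is close to two, but its coefficients diverge when the defect becomes a line \cite{SDS}.

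The rod is closely related to self-avoiding L\'evy flights in one dimension \cite{Grass,HN}, in which a step of length $z$ has weight $z^{-1-\sigma}$. Their thermal exponent $y$ is known perturbatively near $\sigma=1/2$ \cite{FMN,Slade} and from simulations \cite{SDE,Zhou}. At $\sigma=1$, Zhou {\em et al} \cite{Zhou} found $y=0.6662(4)$. They noted that this agrees with the Flory approximation $y=(1+\sigma)/3$, which their data exclude at smaller $\sigma$. For the $n$-vector model at $\sigma=1$, the Ising case is well understood \cite{AY,Kost,BLMV}, and integrability has been proposed for $n\ge1$ \cite{LZ}. We know of no solution for the critical point at $n<1$, which includes the polymer limit $n\to0$.

In this work we obtain that solution and use it as the starting point of an $\varepsilon$-expansion for the rod. The main result is
\begin{equation}\label{main}
\fl \Phi=\frac13-\left[\frac7{12}-\frac A2\left(\frac12+\frac{\pi}{\sqrt3}\right)\right]\varepsilon+\Or(\varepsilon^2)\,,
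\qquad A=\frac{80\,\pi^4}{3\,\Gamma(1/3)^9}=0.36551\ldots
\end{equation}
The derivation is field-theoretical. It assumes the existence and conformal invariance of the scaling limit, in the form stated in section \ref{sec_fp}, and is not a rigorous proof. Sections \ref{sec_scal} and \ref{sec_map} collect the scaling relations and the mapping that we need. Section \ref{sec_rod} contains the solution, the expansion and the comparison with published data. The longer calculations are given in the appendices.

\subsection{General scaling behaviour}\label{sec_scal}

Let one end of the chain be attached to the rod, and let ${\cal E}$ be the adsorption energy, with threshold ${\cal E}^*$. Apart from a factor exponential in $N$, the partition function scales as \cite{EKB,Hanke}
\begin{equation}
Z(N,{\cal E})\sim N^{\gamma'-1}\,\Psi[({\cal E}-{\cal E}^*)N^{\Phi}]\,.
\end{equation}
At the threshold the number of contacts is $N_S\sim N^\Phi$. Above it, the adsorbed fraction grows as $({\cal E}-{\cal E}^*)^\kappa$ with $\kappa=(1-\Phi)/\Phi$.

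The adsorption energy couples to an operator ${\cal O}$ on the rod, of scaling dimension $\Delta$. Since the rod is one-dimensional, ${\cal E}-{\cal E}^*$ has the renormalization group (RG) eigenvalue $y=1-\Delta$. Let $\Delta_1$ and $\Delta_\varphi$ be the dimensions of a chain end on the rod and in the bulk. The only large length is the coil size $\xi\sim N^\nu$, so that
\begin{equation}\label{rel}
\Phi=\nu y\,,\qquad \gamma'=\nu\,(D-\Delta_\varphi-\Delta_1)\,.
\end{equation}
To first order, $\nu=1/2+\varepsilon/16$ and $\Delta_\varphi=1-\varepsilon/2$.

\subsection{Mapping of the polymer system on a half-plane}\label{sec_map}

The chain is the limit $n\to0$ of an $n$-component field $\varphi$ \cite{dG}. At bulk criticality the Hamiltonian is
\begin{equation}\label{ham}
\fl {\cal H}=\int_V d^Dr\left[\frac12(\nabla\varphi)^2+\frac{u_0}{24}(\varphi^2)^2\right]
+\int_S dS\left[\frac{c_0}2\varphi^2+\frac{v_0}{24}(\varphi^2)^2\right],
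\end{equation}
where $S$ is the surface of the rod and $V$ its exterior. The coupling $v_0$ describes the repulsion between adsorbed monomers.

Let $z$ be the coordinate along the rod and $r$ the distance from its axis. Partial waves with nonzero angular momentum have dimension at least two on the rod in $D=4$. Their coupling to the rod is therefore irrelevant. We write the isotropic partial wave as $\varphi=\Omega^{-1/2}r^{1-D/2}X(z,r)$, where $\Omega$ is the area of the unit sphere in $D-1$ dimensions. Up to a boundary term, the gradient energy becomes
\begin{equation}
\frac12\int dz\,dr\left[(\nabla X)^2+\frac{(D-2)(D-4)}{4r^2}\,X^2\right].
\end{equation}
For $D=4$ and $u_0=0$, the field $X$ thus consists of $n$ free massless bosons on a half-plane, which interact only at its boundary. For related descriptions of long-range models and line defects, see \cite{PRRZ,CKM}.

To first order in $\varepsilon$ and $u=u_0/(16\pi^2)$, the remaining terms are
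\begin{equation}\label{pert}
\fl \delta{\cal H}=\int\frac{dz\,dr}{r^2}\,W(X)\,,\qquad
W=-\frac{\varepsilon}{4}:\!X^2\!:+\,\frac{\pi u}{6}:\!(X^2)^2\!:\,.
\end{equation}
The colons denote normal ordering with the Dirichlet propagator, which is the isotropic part of the bulk propagator. At first order the other partial waves enter only through their self-contractions. These combine with the self-contraction of $X$ into the bulk tadpole, which is absorbed in the critical chemical potential. The bulk coupling has $\beta(u)=-\varepsilon u+(n+8)u^2/3$ and the fixed point $u^*=3\varepsilon/(n+8)$ \cite{Diehl}.

\section{Polymer adsorption transition onto a rigid rod}\label{sec_rod}

\subsection{Gaussian model}

Consider first $u_0=v_0=0$ and a body of co-dimension $d$ with $2<d<4$. At the adsorption threshold the inverse propagator along the body behaves as $|k|^{d-2}$, and $\Phi=(d-2)/2$ \cite{EHD}. The field on the body then has dimension $(D+2-2d)/2$. Hence $v_0$ has the RG eigenvalue
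\begin{equation}
(D-d)-2(D+2-2d)=3d-D-4\,.
\end{equation}
In $D=4$ this is positive for $d>8/3$, and it equals one for the rod, $d=3$. The value $\Phi=1/2$ used in \cite{Hanke} therefore holds only for an ideal chain. For a self-avoiding chain, $v_0$ must be treated nonperturbatively even when $\varepsilon=u=0$.

\subsection{Self-avoidance on the rod}

We set $\varepsilon=u=0$ and choose a convenient microscopic model. The rod is repulsive, so that $X$ obeys a Dirichlet condition, but it carries binding sites at the integers $z=j$. Each site holds at most one monomer, with fugacity $K$.

The boundary field $J=\sqrt\pi\,\partial_rX$ has the propagator $\langle J_a(z)J_b(0)\rangle=\delta_{ab}/z^2$. The binding sites are represented by the factor
\begin{equation}\label{line}
{\cal L}_K=\prod_j\,[1+K\,T(j)]\,,\qquad T=\frac12:\!J^2\!:\,.
\end{equation}
Indeed, Wick's theorem gives
\begin{equation}\label{wick}
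\langle{\cal L}_K\rangle=\sum_{\cal C}\,n^{\#\,{\rm loops}}\prod_{(ij)\in{\cal C}}\frac{K}{(i-j)^2}\,.
\end{equation}
The sum is over sets of unoriented loops that visit each site at most once, with a symmetry factor $1/2$ for each loop of length two. Replacing two factors in (\ref{line}) by $J_1$ adds an open path. At $n=0$ this path is the self-avoiding L\'evy flight with $\sigma=1$. Its steps are the excursions of the polymer between successive contacts.

The reason for this choice of model is that $T$ is also the stress tensor of the $n$ bosons. Equation (\ref{wick}) is the known graphical formula for stress tensor correlations \cite{HT}, with central charge
\begin{equation}\label{cn}
c=n=13-6g-6/g\,,\qquad 1/2<g<1\,.
\end{equation}
The polymer has $g=2/3$. Thus the entire boundary interaction is built from Virasoro generators, already on the lattice. Its action on a representation of the Virasoro algebra depends only on $c$ and on the highest weight.

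\subsection{Solution of the critical point in four dimensions}\label{sec_fp}

We make the following assumptions about the transition at $K=K_c$.

(i) After removal of the boundary free energy, the partition functions have scaling limits. These are described by a conformally invariant boundary condition with a discrete real spectrum. The function $\lambda(x)$ defined below is continuous and grows at most exponentially.

(ii) The transition is a simple critical point. The identity operator is unique, and the only other relevant $O(n)$-invariant operator is the one conjugate to $K$.

We work at generic $g$ and reach special values by continuity. The argument uses Cardy's consistency condition \cite{Cardy}, in a form similar to that for degenerate boundary states in Liouville theory \cite{ZZ}.

We first recall some standard facts \cite{DMS}. Parameterize weights by
\begin{equation}
h(x)=\frac{x^2-(1-g)^2}{4g}\,.
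\end{equation}
A Verma module has the character $\chi_x(q)=q^{x^2/4g}/\eta(q)$, where $\eta$ is Dedekind's function. It is irreducible unless $\pm x=k-sg$ with positive integers $k,s$. In that case the weight is denoted by $h_{k,s}$, and the irreducible character is $\chi_{k,s}=\chi_{k-sg}-\chi_{k+sg}$. The vacuum module is $(1,1)$. For $q=e^{-2\pi t}$ and $\tilde q=e^{-2\pi/t}$, a Gaussian integral gives
\begin{equation}\label{mod}
\chi_{\cal V}(q)=\int_{-\infty}^\infty\frac{dx}{\sqrt{2g}}\,S_{\cal V}(x)\,\chi_x(\tilde q)\,.
\end{equation}
Here $S_{\cal V}=\cos(\pi xx'/g)$ for the Verma module $x'$, and $S_{k,s}=2\sin(\pi kx/g)\sin(\pi sx)$.

Now close the boundary into a ring. Its boundary state is ${\cal L}_K|{\rm D}\rangle$, where $|{\rm D}\rangle$ is the Dirichlet state and ${\cal L}_K$ acts on the holomorphic sector. Both states are annihilated by $L_m-\bar L_{-m}$ in the scaling limit. The limit of ${\cal L}_{K_c}$ therefore commutes with all $L_m$, and acts on the module of weight $h(x)$ as a number $\lambda(x)$.

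Next consider a periodic strip with Dirichlet conditions, and insert ${\cal L}_{K_c}$ on $i=1$ or $i=2$ of its edges. The states of the strip form the Fock space of the $n$ bosons. The insertions preserve each Virasoro module ${\cal V}$ in this space, so the trace can be restricted to ${\cal V}$. By the Ward identities, insertions of $T$ act on a character as a differential operator in $t$ that is the same for every module \cite{HT}. We apply this operator to both sides of (\ref{mod}). In the scaling limit the restricted trace becomes
\begin{equation}\label{trace}
Z^{(i)}_{\cal V}=\int_{-\infty}^\infty\frac{dx}{\sqrt{2g}}\,S_{\cal V}(x)\,\lambda(x)^i\,\chi_x(\tilde q)\,.
\end{equation}
By (i), it must be a sum of irreducible characters in $q$ with non-negative integer coefficients. Together with (ii), this determines $\lambda$ in three steps.

{\em Only degenerate modules occur.} Take the vacuum module, $i=1$ and $t\to0$. The integral concentrates at $x=0$, where $S_{1,1}$ has a double zero. This gives $\eta(q)Z^{(1)}_{1,1}=2\pi t\,\lambda(0)+o(t)$. On the other hand, every irreducible character contributes positively to $\eta Z$. A non-degenerate character contributes $1+\Or(t)$, whereas $\chi_{k,s}$ contributes $2\pi t\,ks+\Or(t^2)$. Hence only degenerate characters occur, and only finitely many. If $m_{ks}$ are their multiplicities, then
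\begin{equation}
\lambda=\sum_{k,s}m_{ks}\,S_{k,s}/S_{1,1}\,.
\end{equation}

{\em Only one term occurs.} The ratio $S_{k,s}/S_{1,1}$ is a product of two $SU(2)$ characters, of dimensions $k$ and $s$. The identity therefore appears $\sum m_{ks}^2$ times in $Z^{(2)}_{1,1}$. By (ii) there is a single pair $(k,s)$, with multiplicity one, and
\begin{equation}\label{fusion}
Z^{(2)}_{1,1}=\sum_{k'=1,3,\ldots,2k-1}\ \ \sum_{s'=1,3,\ldots,2s-1}\chi_{k',s'}\,.
\end{equation}

{\em The pair is $(1,2)$.} The operator conjugate to $K$ is built from $T$, so (\ref{fusion}) must contain a relevant operator besides the identity. Since $h_{k',1}\ge2/g-1>1$ for $k'\ge3$, we need $s\ge2$. This supplies the relevant weight $h_{1,3}=2g-1$. If $k\ge2$, there would be a second one, $h_{3,3}=2(1-g)^2/g<1$. Thus $k=1$.

To bound $s$, note that the Fock space has three $O(n)$-invariant states at level four: $J\cdot\partial^2J$, $\partial J\cdot\partial J$ and $(J^2)^2$. The vacuum module has only two, so there is an invariant primary of weight four. Define
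\begin{equation}
x_\ell=\sqrt{(1-g)^2+4g\ell}\,,\qquad h(x_\ell)=\ell\,.
\end{equation}
In (\ref{trace}), the factor $\lambda^2$ turns the Verma module $x_\ell$ into the modules $x_\ell+2mg$ with $|m|<s$. For $s\ge3$ these include $x_4-4g$. This is a second relevant invariant operator, because $|x_4-4g|<1+g$. Hence $s=2$. In that case the lowest invariant operator outside (\ref{fusion}) has weight $4+g-x_4>1$, in agreement with (ii).

We conclude that
\begin{equation}\label{sol}
\lambda(x)=2\cos\pi x\,,\qquad \Delta=h_{1,3}=2g-1\,,\qquad y=2(1-g)\,.
\end{equation}
The line operator with this eigenvalue is familiar from quantum KdV theory \cite{BLZ}, and the action of such lines on boundary conditions was studied in \cite{GW}. What is new here is that it describes the critical point of (\ref{wick}).

The operator that attaches $\ell$ chain ends to the rod comes from the traceless part of $J_{a_1}\cdots J_{a_\ell}$, a primary of weight $\ell$. Its dimension is
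\begin{equation}\label{legs}
\Delta_\ell=h(x_\ell-2g)=\ell+g-\sqrt{(1-g)^2+4g\ell}\,.
\end{equation}
For the polymer, equations (\ref{sol}), (\ref{legs}) and (\ref{rel}) give
\begin{equation}\label{d4}
\fl y=\frac23\,,\quad \Delta_\ell=\frac{3\ell+2-\sqrt{1+24\ell}}3\,,\quad
\Phi=\frac13\,,\quad\kappa=2\,,\quad\gamma'=\frac32\,.
\end{equation}
The leading irrelevant invariant operator has the RG eigenvalue $1-\Delta_4=-(11-\sqrt{97})/3$. In particular, there is no marginal invariant operator on the rod.

Three known properties, none of which was used above, follow from the solution. First, $\Delta_1=0$ for all $n$, which is the non-renormalization of the field dimension in long-range models \cite{FMN}. Second, the ring partition function $\lambda(1-g)$ equals one at $n=0$, where loops have zero weight. Third, $\Delta_2=\Delta$ at $n=0$, where both operators mark a monomer of the chain.

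\subsection{Expansion in $\varepsilon=4-D$}\label{sec_eps}

Since the fixed point has no marginal direction, the term (\ref{pert}) can be treated as a perturbation. We map the half-plane on a strip by $z+ir=e^{\tau+i\theta}$, so that scaling dimensions become energy gaps. First-order perturbation theory gives
\begin{equation}\label{first}
\delta\Delta=\int_0^\pi\frac{d\theta}{\sin^2\theta}\,\Big[\langle{\cal O}|W(\theta)|{\cal O}\rangle-\langle W\rangle\Big]\,.
\end{equation}
The integrand behaves as $\theta^{\Delta-2}$ at the edge. This power divergence shifts the threshold ${\cal E}^*$ and is removed by analytic continuation.

The matrix elements follow from $:\!e^{ip\cdot X}\!:$, which up to a power of $r$ is a bulk primary of weight $h(x)=p^2/(8\pi)$. Put $\omega=x^2-y^2/4=gp^2/(2\pi)$. By $O(n)$ invariance, in either state,
\begin{equation}\label{gen}
\fl \langle:\!e^{ip\cdot X}\!:\rangle=1-\frac{\pi\omega}{gn}\langle:\!X^2\!:\rangle
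+\frac{\pi^2\omega^2}{2g^2n(n+2)}\langle:\!(X^2)^2\!:\rangle+\ldots
\end{equation}
The ground state value is obtained by mapping the insertion point to the centre of a disc. It equals
\begin{equation}\label{Lam}
\Lambda=\frac{\lambda(x)}{\lambda(1-g)}=\frac{\cos\pi x}{\cos(\pi y/2)}=1+\Lambda_1\omega+\Lambda_2\omega^2+\ldots
\end{equation}
At $n=0$ one has $\Lambda_1=-3\sqrt3\,\pi/2$ and $\Lambda_2=9\pi(3\sqrt3-\pi)/8$. In the state $|{\cal O}\rangle$ we write the value as $\Lambda F(\theta)$, and define $I_1$ and $I_2$ by
\begin{equation}\label{defI}
\Lambda\int_0^\pi d\theta\,\frac{F(\theta)-1}{\sin^2\theta}=I_1\omega+I_2\omega^2+\ldots
\end{equation}
Equations (\ref{pert}), (\ref{first}) and (\ref{gen}) then yield
\begin{equation}\label{shift}
\delta\Delta=\frac{gnI_1}{4\pi}\left[\varepsilon+\frac{4g(n+2)}3\,\frac{I_2}{I_1}\,u\right].
\end{equation}

The operator ${\cal O}$ is degenerate, so $F$ obeys a differential equation, which is solved in \ref{app_F}. The integral (\ref{defI}) is evaluated in \ref{app_I}. For $n\to0$ the results are
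\begin{equation}\label{AB}
\fl \frac{gnI_1}{4\pi}\to A\,,\qquad \frac{I_2}{I_1}\to\frac{3B}{2A}\,,\qquad
B=\frac54-A\left(\frac32+\frac\pi{\sqrt3}\right)=0.03876\ldots
\end{equation}
with $A$ as in (\ref{main}). Consequently, to first order,
\begin{equation}\label{yu}
y=\frac23-A\,\varepsilon-\frac83B\,u\,.
\end{equation}
At $u^*=3\varepsilon/8$ this is $y=2/3-0.4043\,\varepsilon$. Multiplication by $\nu$ gives (\ref{main}), that is,
\begin{equation}\label{num}
\fl \Phi=\frac13-0.1605\,\varepsilon+\Or(\varepsilon^2)\,,\qquad \kappa=2+1.444\,\varepsilon+\Or(\varepsilon^2)\,.
\end{equation}
In $D=4$ the bulk coupling runs as $u\simeq3/(8\ln\xi)$, and $\xi\sim N^{1/2}(\ln N)^{1/8}$. Integrating (\ref{yu}) along the flow, we find for the fully self-avoiding chain
\begin{equation}\label{log}
N_S\sim\xi^{2/3}(\ln\xi)^{-B}\sim N^{1/3}(\ln N)^{1/12-B}\,.
\end{equation}

The exponent $\gamma'$ follows from the equation of motion $r^2\nabla^2X=\partial W/\partial X$. Let $\hat X$ be the chain end on the rod. The correlation $\langle X(z,r)\cdot\hat X(0)\rangle$ is proportional to $[r/(r^2+z^2)]^{\Delta_1}$. This is an eigenfunction of $r^2\nabla^2$ with eigenvalue $\Delta_1(\Delta_1-1)$.

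On the right hand side we need $\langle Y\cdot\hat X\rangle$ at zeroth order, for $Y=X$ and $Y=\,:\!X^2X\!:$. Place $Y$ at the centre of a disc. The normal-ordered product $\langle:\!Y\cdot X({\bf r}')\!:\rangle$ is harmonic in ${\bf r}'$ and rotation invariant, hence constant. Its boundary value is therefore $\langle:\!Y\cdot X\!:\rangle$. Using (\ref{gen}) and (\ref{Lam}) at $n=0$, we obtain
\begin{equation}
\fl \Delta_1=\frac\varepsilon2-\frac{2\pi u}3\,\frac{\langle:\!(X^2)^2\!:\rangle}{\langle:\!X^2\!:\rangle}
=\frac\varepsilon2-\frac49\,(9-\sqrt3\,\pi)\,u\,,
\end{equation}
and hence
\begin{equation}\label{gam}
\gamma'=\frac32+\left(\frac7{16}-\frac{\pi}{4\sqrt3}\right)\varepsilon+\Or(\varepsilon^2)\,.
\end{equation}

\subsection{Comparison with published simulations}

We know of no simulation of the rod problem itself, but data on L\'evy flights test the solution directly. Besides $y$ and $\Delta_1$, three quantities are available.

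For $u=0$ an excursion of length $z$ has weight $z^{2-D}$, so that $\sigma=1-\varepsilon$. Equation (\ref{yu}) thus predicts $dy/d\sigma=A$ as $\sigma\nearrow1$. Next, the function $F$ determines the moment ratio of the number of steps of a critical flight on a ring. In \ref{app_Q} we find
\begin{equation}\label{Q}
Q=\frac{\langle N_S^2\rangle}{\langle N_S\rangle^2}=\frac{\Gamma(1/6)^3}{24\,\pi^{3/2}}\,.
\end{equation}
Finally, the limit $n\to-2$ describes loop-erased walks \cite{WF}. Their fractal dimension is $1-\Delta_2$, which equals $(\sqrt{17}-3)/2$ at $g=1/2$.

\begin{table}
\caption{\label{tab}One-dimensional L\'evy flights at $\sigma=1$. The last entry is from \cite{Xiao}, the others from \cite{Zhou}. The slope is that of the cubic through the published values $y=0.5459(2)$, $0.5900(2)$, $0.6332(2)$, $0.6662(4)$ at $\sigma=0.6$, $0.75$, $0.9$, $1$. Its error is the propagated statistical error.}
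\begin{indented}
\item[]\begin{tabular}{@{}lll}
\br
Quantity & This work & Simulation\\
\mr
$y$ & $2/3$ & $0.6662(4)$\\
$1+2\Delta_1$ & $1$ & $0.9997(4)$\\
$dy/d\sigma$ & $0.3655$ & $0.359(8)$\\
$Q$ & $1.29053$ & $1.29057(2)$\\
Loop-erased dimension & $0.5616$ & $0.560(1)$\\
\br
\end{tabular}
\end{indented}
\end{table}

Table \ref{tab} shows the comparison. The largest deviation is about twice the quoted error. The ratio $Q$ agrees to three parts in $10^5$, and it tests the same function $F$ that enters the $\varepsilon$-expansion.

\subsection{Estimates for $\Phi$ and $\kappa$ in three dimensions}

Setting $\varepsilon=1$ in (\ref{num}) gives $\Phi=0.173$. Setting $\varepsilon=1$ in $y$ only, and using $\nu=0.587597$ \cite{CD}, gives $\Phi=0.154$.

One can also include the marginal case considered in \cite{Hanke}. Put $w=D-1-1/\nu$. A weak potential on a line has the RG eigenvalue $-w$. For small $w$ its flow equation is quadratic, and the eigenvalue at the second fixed point is $y=w+\Or(w^2)$, provided the quadratic coefficient is nonzero. Near $D=4$ we have $w=1-3\varepsilon/4$, so that $y=2/3$ and $dy/dw=0.5390$ at $w=1$. The cubic and the simplest rational function with these values and slopes are
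\begin{equation}
\fl y=w-0.5390\,w^2+0.2057\,w^3\,,\qquad y=w\,\frac{1+0.7411\,w}{1+1.6116\,w}\,.
\end{equation}
In $D=3$, where $w=0.29815$, they give $\Phi=0.150$ and $\Phi=0.144$. We estimate
\begin{equation}\label{est}
\Phi\simeq0.15\,,\qquad\kappa\simeq5.7\,,\qquad D=3\,.
\end{equation}
The spread of the four values suggests an uncertainty of about $0.02$ in $\Phi$. This is not an error bound, and it does not exclude the earlier estimate $1/6$.

\section{Conclusion}

We have obtained a systematic expansion for the adsorption of a self-avoiding chain onto a rigid rod. The results and the open questions are as follows.

\begin{itemize}
\item[1)] In $D=4$ the Gaussian adsorption point is unstable against self-avoidance on the rod. The exponents are $\Phi=1/3$ and $\kappa=2$, in place of $1/2$ and $1$, with the logarithmic correction (\ref{log}).

\item[2)] The underlying fixed point is that of the one-dimensional inverse-square loop model. Under assumptions (i) and (ii), its exponents are given exactly by (\ref{sol}) and (\ref{legs}) for $-2<n<1$.

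\item[3)] The first-order terms in $\varepsilon$ are given in closed form by (\ref{main}) and (\ref{gam}). The radius of the rod does not enter the calculation. This answers the fourth question in the conclusion of \cite{Hanke}.

\item[4)] The values (\ref{est}) for $D=3$ remain an extrapolation. The term of order $\varepsilon^2$, or a simulation, would narrow them.

\item[5)] A proof of (i) and (ii) is open. The lattice identity (\ref{wick}) may be a useful starting point.
\end{itemize}

\appendix

\section{The function $F$}\label{app_F}

Map the half-plane on a half-infinite cylinder of circumference $2\pi$, with the bulk operator at infinity. The two operators ${\cal O}$ then lie on the boundary at separation $\alpha=2\theta$. Their normalized correlation is $G(\alpha)=(2\sin\theta)^{-2\Delta}F(\theta)$. By (\ref{fusion}), ${\cal O}$ generates the irreducible module $(1,3)$, so that
\begin{equation}
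[L_{-1}^3-4g\,L_{-1}L_{-2}+2g(2g+1)L_{-3}]\,{\cal O}=0\,.
\end{equation}
Put $U=1/[4\sin^2(\alpha/2)]$. The Ward identity on the cylinder represents $L_{-1}$ by $\partial_\alpha$, and
\begin{equation}
\fl L_{-2}=\frac c{24}-h+\frac\Delta{12}+\Delta U-\frac12\cot\frac\alpha2\,\partial_\alpha\,,\qquad
L_{-3}=\Delta U'+\left(U-\frac1{12}\right)\partial_\alpha\,.
\end{equation}
With (\ref{cn}) and $\omega=4gh$, this gives the following equation in $\theta$:
\begin{equation}
\fl F'''+(2-4\Delta)\cot\theta\,F''+\left[\Delta(1-\Delta)\left(4-\frac3{\sin^2\theta}\right)+4\omega\right]F'-8\Delta\omega\cot\theta\,F=0\,.
\end{equation}
Let $e=(1+y)/2$ and $f=3y/2-1$. A series $\sum c_j\sin^{2j}\theta$ is a solution if it starts at $2j=0$, $\Delta$ or $1+3\Delta$, and if
\begin{equation}
(j+1)(j+e)(j+f)\,c_{j+1}=(j-\Delta)\,[\,j(j+y)-\omega\,]\,c_j\,.
\end{equation}
The third starting value equals $h_{1,5}$. It is excluded because the product ${\cal O}\times{\cal O}$ is built from $T$, and (\ref{fusion}) contains only $(1,1)$ and $(1,3)$. The recursion is solved, with $c_0=1$, by
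\begin{eqnarray}
c_j=\frac{\Gamma(e)\Gamma(f)}{\Gamma(-\Delta)}\,\frac{\Gamma(j-\Delta)\,P_j}{\Gamma(j+1)\Gamma(j+e)\Gamma(j+f)}\,,\\
P_j=\frac{\Gamma(j+y/2+x)\,\Gamma(j+y/2-x)}{\Gamma(y/2+x)\,\Gamma(y/2-x)}\,.
\end{eqnarray}
For large $j$ one has $c_j\propto j^{-3/2}$. The two allowed series therefore have cusps proportional to $|\cos\theta|$ at $\theta=\pi/2$, with equal amplitudes. Since $F$ is smooth and symmetric about this point, it must be their difference:
\begin{equation}\label{Fsol}
\fl F(\theta)=1+{\sum_j}'c_j\sin^{2j}\theta\,,\qquad
{\sum_j}'\equiv\sum_{j=1,2,\ldots}-\sum_{j=\Delta/2,\,\Delta/2+1,\ldots}\,.
\end{equation}
As a check on (\ref{sol}), the poles of $P_{\Delta/2}$ at half-integer $x$ are cancelled in $\Lambda F$ by the zeros of $\cos\pi x$.

\section{The coefficients $I_1$ and $I_2$}\label{app_I}

Let $\psi$ be the digamma function. For $j\neq0$,
\begin{eqnarray}
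P_j=-\omega\,\frac{\Gamma(j)\Gamma(j+y)}{\Gamma(1+y)}\,[1-\omega H(j)+\ldots]\,,\label{Pexp}\\
H(j)=[\psi(j)-\psi(j+y)+\psi(1+y)-\psi(1)]/y\,.
\end{eqnarray}
Using $\int_0^\pi\sin^{2j-2}\theta\,d\theta=\sqrt\pi\,\Gamma(j-1/2)/\Gamma(j)$ in (\ref{defI}), we obtain
\begin{equation}\label{Isum}
\fl I_1=\frac{2\pi}{y\,b_0}{\sum_j}'b_j\,,\qquad \frac{I_2}{I_1}=\Lambda_1-\bar H\,,\qquad
\bar H=\frac{\sum'b_jH(j)}{\sum'b_j}\,,
\end{equation}
where
\begin{equation}
\fl b_j=\frac{\Gamma(j+a_1)\Gamma(j+a_2)\Gamma(j+a_3)}{\Gamma(j+1)\Gamma(j+e)\Gamma(j+f)}\,,\qquad
(a_1,a_2,a_3)=(y-1,-1/2,y)\,.
\end{equation}
The second series in $\sum'$ starts at $j=1-e$, and $e+f=a_1+a_2+a_3+1$. For any parameters with these two properties, Barnes' second lemma \cite{Bailey}, with the contour closed to the right, states that
\begin{equation}\label{barnes}
\Sigma\equiv b_0+{\sum_j}'b_j=\frac{\sin\pi e}{\pi}\prod_{i=1}^3\frac{\Gamma(a_i)\,\Gamma(1-e+a_i)}{\Gamma(f-a_i)}\,.
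\end{equation}
Hence $I_1=2\pi(\rho-1)/y$ with
\begin{equation}
\rho=\frac{\Sigma}{b_0}=
\frac{\Gamma(\frac{y-1}2)\,\Gamma(-\frac y2)\,\Gamma(\frac{1+y}2)\,\Gamma(f)}
{\Gamma(\frac{1-y}2)\,\Gamma(\frac y2)\,\Gamma(\frac y2-1)\,\Gamma(\frac{3y-1}2)}\,.
\end{equation}
Since $gn=-(1+y)f$, the polymer limit is $f\to0$. In this limit
\begin{equation}
\frac{gnI_1}{4\pi}\to-\frac54\lim f\rho=\frac{15\,\Gamma(5/6)^2\,\Gamma(2/3)}{\sqrt\pi\,\Gamma(1/6)\,\Gamma(1/3)^2}=A\,,
\end{equation}
where the last step uses the reflection and duplication formulae.

To find $\bar H$ at $y=2/3$, set $a_3=2/3+\delta$ and $f=\delta$ in (\ref{barnes}), and differentiate at $\delta=0$. The term $b_0$ vanishes there, but its derivative is $\Sigma/\lim f\rho=-5\Sigma/(4A)$. Therefore
\begin{equation}
\fl \frac1\Sigma{\sum_j}'b_j\,[\psi(j+2/3)-\psi(j)]=\frac5{4A}+\psi(2/3)+\psi(5/6)-\psi(1/3)-\psi(1/2)\,.
\end{equation}
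The digamma functions on the right add up to $\pi/\sqrt3+\sqrt3\,\pi/2-(3/2)\ln3$. Moreover, $\psi(5/3)-\psi(1)=3/2+\pi/(2\sqrt3)-(3/2)\ln3$. It follows that
\begin{equation}
\bar H=\frac32\left(\frac32-\frac{2\pi}{\sqrt3}-\frac5{4A}\right).
\end{equation}
Inserting this in (\ref{Isum}) gives (\ref{AB}).

Two limits provide checks. For $n\to-2$, that is $y\to1$, one finds $\rho\to-1$, and the poles $-2/(1-y)$ of $\Lambda_1$ and $\bar H$ cancel. Equation (\ref{shift}) then gives $\delta\Delta=\varepsilon$ for every $u$, which is the Gaussian result required at $n=-2$. For $n\to1$ the term $j=\Delta/2$ dominates, and $I_2/I_1\to-\pi^2/2+\pi^2/3$. The bracket in (\ref{shift}) becomes $\varepsilon-2\pi^2u/3$. In this limit (\ref{Lam}) describes two Ising states with $X^2=\pi/2$, and the bracket vanishes exactly when $W$ is stationary at that value.

\section{The moment ratio $Q$}\label{app_Q}

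On a ring, the source $e^{ip\cdot X}$ creates open paths, each with a weight proportional to $\omega$. At $n=0$, the term of order $\omega$ in the partition function is therefore proportional to the generating function ${\cal X}(K)$ of a single flight. For a large ring, $Q={\cal X}{\cal X}''/{\cal X}'^2$ at $K_c$. Each derivative inserts $\int d\alpha\,{\cal O}$, so that
\begin{equation}\label{Qform}
Q=\lim_{n\to0}\frac{\Lambda_1}{\pi\,(\partial_\omega\langle{\cal O}\rangle)^2}\int_0^\pi d\theta\,\frac{\partial_\omega F}{(2\sin\theta)^{2\Delta}}\,,
\end{equation}
with derivatives taken at $\omega=0$. The numerator and the denominator both diverge as $\Gamma(f)$, and terms without this pole have been dropped.

The coefficient of $\sin^\Delta\theta$ in (\ref{Fsol}) shows that $\langle{\cal O}\rangle$ is a constant multiple of $P_{\Delta/2}$. We fix the constant by clustering. For large imaginary $x$ the source is a strong real field, and $P_j\simeq|x|^{2j}$. At fixed $\zeta=|x|^2\sin^2\theta$, equation (\ref{Fsol}) becomes
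\begin{equation}
\fl F\simeq\frac{\Gamma(f)}{\Gamma(\Delta/2)\Gamma(-\Delta)}\int\frac{dj}{2\pi i}\,
\frac{\Gamma(j-\Delta)\,\Gamma(-j)\,\Gamma(\Delta/2-j)}{\Gamma(j+f)}\,\zeta^j\,,
\end{equation}
where only the poles of $\Gamma(j-\Delta)$ lie to the left of the contour. For large $\zeta$ the pole at $j=\Delta$ dominates, and $G$ must tend to $\langle{\cal O}\rangle^2$. Thus
\begin{equation}
\langle{\cal O}\rangle^2=2^{-2\Delta}\,\frac{\Gamma(f)\,\Gamma(-\Delta/2)}{\Gamma(\Delta/2)\,\Gamma(y/2)}\,P_{\Delta/2}^2\,.
\end{equation}
At $n=0$, equation (\ref{Pexp}) gives $\partial_\omega P_{1/6}=-2\pi/\Gamma(5/3)$, and
\begin{equation}
\fl \int_0^\pi\frac{d\theta\ \partial_\omega F}{\Gamma(f)\sin^{2/3}\theta}\to
-\frac{\sqrt\pi\,\Gamma(5/6)}{\Gamma(-1/3)\Gamma(5/3)}\,{\sum_j}'\frac{\Gamma(j-1/3)\Gamma(j+1/6)}{\Gamma(j+1)\Gamma(j+5/6)}
=\frac{\sqrt\pi\,\Gamma(1/6)}{\Gamma(5/3)}\,.
\end{equation}
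The last step holds because the summand is $18(R_j-R_{j+1})$, where $R_j=\Gamma(j-1/3)\Gamma(j+1/6)/[\Gamma(j)\Gamma(j-1/6)]$ and $R_{1/6}=0$. Substitution in (\ref{Qform}) yields $Q=\Gamma(1/6)^2/[12\sqrt\pi\,\Gamma(5/6)]$, which is (\ref{Q}).

\end{document}
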